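\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Ideals of rank $\omega$ without a copy of $\fin_\omega$]{Ideals of rank $\omega$ without a copy of $\fin_\omega$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


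\begin{abstract}
G. Debs and J. Saint Raymond conjectured that every analytic ideal of Borel separation rank at least $\alpha$ contains an isomorphic copy of their ideal $\fin_\alpha$. A. Kwela refuted this for $\alpha=\omega$ by means of a $\bS^0_\omega$ ideal $\fin'_\omega$ of rank $\omega$, and J. de J. Pelayo G\'omez later proved that $\fin_\omega$ is not even Kat\v{e}tov below an ideal $\HH_{<\omega}$ lying above $\fin'_\omega$.

We give a short proof of both results. One diagonal choice of points and one use of the pigeonhole principle turn a witness for $\fin_\omega\leq_K\HH_{<\omega}$ into a witness for $\fin^{m+1}\leq_K\fin^m$, for some $m$, which is impossible.
\end{abstract}

\maketitle

\section{Introduction}

The Borel separation rank of an analytic ideal $\I$, introduced by G. Debs and J. Saint Raymond in \cite{Debs}, is the least ordinal $\rk(\I)=\alpha<\omega_1$ for which some $\bS^0_{1+\alpha}$ set includes $\I$ and misses the dual filter $\I^\star$. It determines which functions on a zero-dimensional Polish space are $\I$-pointwise limits of sequences of continuous functions (see \cite{Debs} and \cite{Reclaw}).

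The paper \cite{Debs} also provides a canonical ideal $\fin_\alpha$ for each $0<\alpha<\omega_1$. For finite $n$ this is the Fubini power $\fin^n$ studied by M. Kat\v{e}tov \cite{Katetov}, while $\fin_\omega$ is an inductive limit of these powers. These ideals were expected to characterize the rank.

\begin{conjecture}[{\cite[Conjecture 7.8]{Debs}}]
\label{conj}
An analytic ideal has rank at least $\alpha$ exactly when it contains an isomorphic copy of $\fin_\alpha$.
\end{conjecture}

The conjecture holds for $\alpha\leq 2$ (\cite{Debs}, \cite{Reclaw}). A. Kwela showed that it fails for $\alpha=\omega$ \cite{Kwela}, and later for $\alpha=3$ \cite{Kwela2}. The first of these counterexamples, recalled in Definition \ref{defK}, is our subject.

\begin{theorem}[{\cite[Theorems 4.5 and 4.6]{Kwela}}]
\label{main}
The ideal $\fin'_\omega$ is $\bS^0_\omega$, has rank $\omega$, and contains no isomorphic copy of $\fin_\omega$.
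\end{theorem}

We know of two earlier proofs of the last assertion. The one in \cite{Kwela} combines a diagonalization, Borel complexity estimates and the homogeneity of $\fin^n$ with a case analysis involving several auxiliary ideals. The other, due to J. de J. Pelayo G\'omez \cite{Pelayo}, passes to an ideal $\HH_{<\omega}$ which lies above $\fin'_\omega$ in the Kat\v{e}tov order, and shows that $\fin_\omega\not\leq_K\HH_{<\omega}$. For this purpose it introduces an invariant of functions, the essential depth, proves that it is monotone along reductions of $\fin^2$, and derives a sharp non-extension theorem for coherent towers of reductions.

In this paper we keep the ideal of \cite{Pelayo}, but need no invariant and no case analysis. Suppose that $f$ witnesses $\fin_\omega\leq_K\HH_{<\omega}$. A single choice of points shows that, for some $m$, the penultimate term of $f(x)$ is bounded on almost every cone of level $m$. The earlier terms can be taken to be no larger, so the pigeonhole principle replaces them by constants on each such cone. These constants witness $\fin^{m+1}\leq_K\fin^m$, a contradiction. The plan of locating a finite level and reaching a contradiction there is already present in \cite{Kwela} and \cite{Pelayo}; our contribution is this way of carrying it out.

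Section 2 fixes the notation. Section 3 contains the argument just described, and by itself refutes Conjecture \ref{conj} for $\alpha=\omega$. Section 4 transfers the result to $\fin'_\omega$. Section 5 computes the Borel class and the rank of $\fin'_\omega$, which completes the proof of Theorem \ref{main}; the earlier sections do not depend on it. The only result we use without proof is the equality $\rk(\fin^n)=n$.

\section{Preliminaries}

\subsection{Basic notions}

Ideals live on countably infinite sets, are proper, and contain all finite sets. We write $\dom(\I)$ for the underlying set of $\I$, and regard $\I$ as a subset of the Cantor space $2^{\dom(\I)}$.

A function $f:\dom(\J)\to\dom(\I)$ \emph{witnesses} $\I\leq_K\J$ if $f^{-1}[A]\in\J$ for all $A\in\I$. If some bijection does so, then $\J$ \emph{contains an isomorphic copy} of $\I$, in symbols $\I\sqsubseteq\J$. Witnesses can be composed, and a witness can be changed freely on a set from $\J$.

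For a witness $f$, the map $A\mapsto f^{-1}[A]$ is continuous and sends $\I$ into $\J$ and $\I^\star$ into $\J^\star$. Hence, for analytic ideals, $\I\leq_K\J$ implies $\rk(\I)\leq\rk(\J)$.

\subsection{Fubini products of ideals}

The product $\I\otimes\J$ consists of those $B\subseteq\dom(\I)\times\dom(\J)$ for which $\{s:B_s\notin\J\}\in\I$, where $B_s=\{t:(s,t)\in B\}$. Let $\fin^1=\fin$ be the ideal of finite subsets of $\omega$, and let $\fin^{n+1}=\fin\otimes\fin^n$, an ideal on $\omega^{n+1}$. The product is associative, so
$$\fin^{m+n}=\fin^m\otimes\fin^n.$$
We say that \emph{almost all} $s\in\omega^n$ have a given property if the exceptions form a member of $\fin^n$. For example, almost all $s\in\omega^n$ are increasing, since an increasing sequence has cofinitely many increasing one-term extensions.

By \cite[Theorem 6.5]{Debs}, $\rk(\fin^n)=n$ for every $n\geq1$. In particular,
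\begin{equation}
\label{strict}
\fin^{m+1}\not\leq_K\fin^m\quad\text{for every }m\geq 1.
\end{equation}
A direct proof of \eqref{strict} is given at the end of Section 3.

\subsection{The inductive limit}

We use the definition of $\fin_\omega$ from \cite[Subsection 2.4]{Kwela}. Its underlying set is the set $T$ of nonempty finite sequences of natural numbers. A set $M\subseteq T$ belongs to $\fin_\omega$ if there are $n\geq1$ and $B\in\fin^n$ such that, for every $t\in M$ of length at least $n$, the last $n$ terms of $t$ form an element of $B$.

Let $\ell_i(t)$ be the $i$-th term of $t$ counted from the end, with $\ell_i(t)=0$ if $t$ has fewer than $i$ terms. Directly from the definition,
\begin{equation}
\label{last}
(\ell_n,\ldots,\ell_1):T\to\omega^n\quad\text{witnesses}\quad\fin^n\leq_K\fin_\omega,\quad\text{for every }n\geq1.
\end{equation}

\section{The counterexample}

The ideal studied in this section is built like $\fin_\omega$, but from first terms instead of last terms. Let $D$ be the countable set of all eventually zero sequences in $\omega^\omega$. For $A\subseteq D$, $m\geq1$ and $s\in\omega^m$ put
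$$A|m=\{x|m:x\in A\},\qquad A_s=\{y\in D:s^\frown y\in A\},\qquad [s]=\{s^\frown y:y\in D\},$$
where $x|m=(x_0,\ldots,x_{m-1})$. We call $[s]$ a \emph{cone of level $m$}.

\begin{definition}
$\HH=\{A\subseteq D:\ A|m\in\fin^m\text{ for some }m\geq1\}$.
\end{definition}

Since $A|(m+1)\subseteq(A|m)\times\omega$, the condition $A|m\in\fin^m$ persists when $m$ grows. It follows that $\HH$ is an ideal. The map $x\mapsto x|m$ witnesses $\fin^m\leq_K\HH$.

This is the ideal $\HH_{<\omega}$ of \cite{Pelayo}, for the partition of $D$ into cones. Indeed, $A\in\HH_{<\omega}$ means that, for some $m$, the set $A\cap[s]$ is finite for almost all $s\in\omega^m$. This condition follows from $A|m\in\fin^m$ and implies $A|(m+1)\in\fin^{m+1}$.

\begin{lemma}
\label{sections}
If $A\in\HH$ and $m\geq1$, then $A_s\in\HH$ for almost all $s\in\omega^m$.
\end{lemma}

\begin{proof}
For large $n$ we have $A|(m+n)\in\fin^{m+n}=\fin^m\otimes\fin^n$, and the section of this set at $s\in\omega^m$ is $A_s|n$.
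\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 3.8]{Pelayo}}]
\label{rankH}
$\HH$ is a $\bS^0_\omega$ ideal of rank $\omega$.
\end{proposition}

\begin{proof}
The condition $A|m\in\fin^m$ arises from the closed condition $s\notin A|m$ by applying the quantifier ``for all but finitely many'' $m$ times, so it has finite Borel class. Thus $\HH\in\bS^0_\omega$ and $\rk(\HH)\leq\omega$. Also $\rk(\HH)\geq\rk(\fin^m)=m$ for all $m$.
\end{proof}

We come to the central argument of the paper.

\begin{theorem}
\label{core}
$\fin_\omega\not\leq_K\HH$.
\end{theorem}

\begin{proof}
Suppose that $f:D\to T$ is a witness and put $f_i=\ell_i\circ f$. By \eqref{last}, the map $(f_n,\ldots,f_1)$ witnesses $\fin^n\leq_K\HH$ for every $n$.

\emph{Step 1: $f_2$ is bounded on almost all cones of some level.} There are countably many cones. Going through those on which $f_2$ is unbounded, pick a point from each in such a way that no value of $f_2$ is repeated. Let $S$ be the set of chosen points. As $f_2$ is injective on $S$, the set $\{(f_2(x),f_1(x)):x\in S\}$ has at most one point in each column, and so belongs to $\fin^2$. Hence $S\in\HH$. Fix $m$ with $S|m\in\fin^m$. If $s\in\omega^m\setminus(S|m)$, then $[s]$ contains no chosen point, so $f_2$ is bounded on $[s]$.

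\emph{Step 2: $\fin^{m+1}\leq_K\fin^m$.} The map $G=(f_{m+2},\ldots,f_2)$ witnesses $\fin^{m+1}\leq_K\HH$, because $B\times\omega\in\fin^{m+2}$ whenever $B\in\fin^{m+1}$. In particular, the points $x$ for which $G(x)$ is not increasing form a member of $\HH$. Redefine $G$ to be $(0,\ldots,0)$ at these points. Then $G$ is still a witness, and no term of $G(x)$ exceeds $f_2(x)$.

Thus, for $s\in\omega^m\setminus(S|m)$, the map $G$ takes only finitely many values on $[s]$. Since $D\notin\HH$, one of these values, say $g(s)$, satisfies
$$\{y\in D:\ G(s^\frown y)=g(s)\}\notin\HH.$$
Extend $g$ arbitrarily to a map $g:\omega^m\to\omega^{m+1}$. If $B\in\fin^{m+1}$, then $A=G^{-1}[B]$ is in $\HH$, and Lemma \ref{sections} gives
$$g^{-1}[B]\subseteq(S|m)\cup\{s\in\omega^m:A_s\notin\HH\}\in\fin^m.$$
So $g$ witnesses $\fin^{m+1}\leq_K\fin^m$, contrary to \eqref{strict}.
\end{proof}

By Proposition \ref{rankH} and Theorem \ref{core}, Conjecture \ref{conj} fails for $\alpha=\omega$.

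\begin{remark}
The same two steps prove \eqref{strict} by induction on $m$, so Theorem \ref{core} needs no descriptive set theory. Suppose that $(f_{m+1},\ldots,f_1)$ witnesses $\fin^{m+1}\leq_K\fin^m$. Then $(f_2,f_1)$ witnesses $\fin^2\leq_K\fin^m$. Choose $S\subseteq\omega^m$ so that $f_2$ is injective on $S$ and $S$ has infinitely many points on each line $\{s\}\times\omega$, $s\in\omega^{m-1}$, on which $f_2$ is unbounded. As in Step 1, $S\in\fin^m$. For $m=1$ this makes $f_2$ bounded, which is absurd, as its fibres are finite. For $m>1$ it makes $f_2$ bounded on almost all lines. Modify $G=(f_{m+1},\ldots,f_2)$ as in Step 2 and, for each such line, let $g(s)$ be a value which $G$ takes on it infinitely often. Then $g$, extended arbitrarily, witnesses $\fin^m\leq_K\fin^{m-1}$.
\end{remark}

\section{The ideal $\fin'_\omega$}

\begin{definition}[{\cite[Definition 4.1]{Kwela}}]
\label{defK}
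For each $n\in\omega$ let $\{X_s:s\in\omega^{n+1}\}$ be a partition of $\omega$. Assume that these partitions are independent: $X_{s_0}\cap\ldots\cap X_{s_n}$ is infinite whenever $s_i\in\omega^{i+1}$ for all $i\leq n$. Put
$$\I_n=\{A\subseteq\omega:\ A\cap X_s\text{ is finite for almost all }s\in\omega^{n+1}\}.$$
Then $\fin'_\omega$ is the ideal generated by $\bigcup_{n\in\omega}\I_n$.
\end{definition}

The ideal is proper: given $A_i\in\I_i$ for $i\leq n$, choose $s_i\in\omega^{i+1}$ with $A_i\cap X_{s_i}$ finite; then $\bigcup_{i\leq n}A_i$ covers only finitely many points of $\bigcap_{i\leq n}X_{s_i}$. Any bijection $\omega\to\omega^{n+2}$ which maps each $X_s$, $s\in\omega^{n+1}$, onto $\{s\}\times\omega$ is an isomorphism between $\I_n$ and $\fin^{n+2}$. Hence $\fin^n\sqsubseteq\fin'_\omega$ for all $n\geq1$.

The next statement is the nontrivial implication of \cite[Theorem 5.1]{Kwela}. We include Kwela's argument in condensed form; the final passage from an injection to a bijection comes from \cite[Lemma 3.3]{Kat}.

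\begin{proposition}
\label{universal}
If $\fin^n\leq_K\I$ for all $n\geq1$, then $\fin'_\omega\sqsubseteq\I$.
\end{proposition}

\begin{proof}
Let $Y=\dom(\I)$ and let $(g_n,u_n):Y\to\omega^{n+1}\times\omega$ witness $\fin^{n+2}\leq_K\I$. If $Z\subseteq Y$ and $Z\cap g_n^{-1}[\{s\}]$ is finite for almost all $s\in\omega^{n+1}$, then the image of $Z$ under $(g_n,u_n)$ is in $\fin^{n+2}$, so $Z\in\I$. In particular, all fibres of $g_0$ are in $\I$ and, since $Y\notin\I$, some fibre $W$ of $g_0$ is infinite.

By independence, we can recursively choose an injection $e:Y\to\omega$ with
$$e(y)\in\bigcap_{n\leq g_0(y)}X_{g_n(y)}\quad\text{for all }y\in Y.$$
Let $A\in\I_n$ and $Z=\{y\in e^{-1}[A]:g_0(y)\geq n\}$. For each $s\in\omega^{n+1}$, the map $e$ sends $Z\cap g_n^{-1}[\{s\}]$ injectively into $A\cap X_s$. Hence $Z\in\I$. The rest of $e^{-1}[A]$ lies in finitely many fibres of $g_0$, so $e^{-1}[A]\in\I$. Thus $e$ witnesses $\fin'_\omega\leq_K\I$. To get a bijective witness, redefine $e$ on $W$ so that it maps $W$ bijectively onto the infinite set $\omega\setminus e[Y\setminus W]$.
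\end{proof}

\begin{corollary}
\label{nocopy}
$\fin_\omega\not\leq_K\fin'_\omega$. In particular, $\fin_\omega\not\sqsubseteq\fin'_\omega$.
\end{corollary}

\begin{proof}
We have $\fin'_\omega\leq_K\HH$ by Proposition \ref{universal}, and $\fin_\omega\not\leq_K\HH$ by Theorem \ref{core}.
\end{proof}

\section{Borel complexity}

It remains to determine the class and the rank of $\fin'_\omega$. We show that the ideal generated by $\I_0\cup\ldots\cup\I_n$ has finite Borel class. Any finite bound will do, and we do not aim at the one stated in \cite[Lemma 4.4]{Kwela}.

For $h\in\omega^\omega$, call $t\in\omega^n$ \emph{$h$-fast} if $t_0>h(0)$ and $t_{j+1}>h(t_j)$ for all $j<n-1$. The following description of $\fin^n$ is folklore.

\begin{lemma}
\label{fast}
A set $B\subseteq\omega^n$ is in $\fin^n$ if and only if, for some $h\in\omega^\omega$, it contains no $h$-fast sequence.
\end{lemma}

\begin{proof}
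This is clear for $n=1$. Assume it for $n$ and let $B\subseteq\omega^n\times\omega$. If $B$ contains no $h$-fast sequence, then $B_s$ is finite for all $h$-fast $s\in\omega^n$, hence for almost all $s$. So $B\in\fin^{n+1}$.

Conversely, if $B\in\fin^{n+1}$, then there is $h$ such that $B_s$ is finite for all $h$-fast $s\in\omega^n$. We may assume that $h(i)\geq i$ for all $i$. Then $h$-fast sequences are increasing, so only finitely many $h$-fast $s\in\omega^n$ end with a given $i$. Choose $h'(i)\geq h(i)$ which bounds $B_s$ for all these $s$. Then $B$ contains no $h'$-fast sequence.
\end{proof}

For a finite set $E$ of pairs of functions from $\omega$ to $\omega$, define
$$\B(E)=\left\{A\subseteq\omega:\ \exists_{h\in\omega^\omega}\ \forall_{x\in A}\ \exists_{(u,v)\in E}\ v(x)\leq h(u(x))\right\}.$$

\begin{lemma}
\label{borel}
$\B(E)$ is a $\bP^0_{2|E|+1}$ set.
\end{lemma}

\begin{proof}
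The set $\B(\emptyset)=\{\emptyset\}$ is closed. By induction on $|E|$, it suffices to check that, for nonempty $E$, we have $A\in\B(E)$ if and only if
$$\forall_{p=(u,v)\in E}\ \forall_{k\in\omega}\ \exists_{l\in\omega}\ \{x\in A:\ u(x)=k,\ v(x)>l\}\in\B(E\setminus\{p\}).$$
If $h$ shows that $A\in\B(E)$, take $l=h(k)$ and the same $h$. Conversely, suppose that the displayed condition holds for each $p$ and $k$, with a number $l_{p,k}$ and a function $h_{p,k}$. Put
$$h(i)=\max\{l_{p,k}+h_{p,k}(i):\ p\in E,\ k\leq i\}.$$
Given $x\in A$, choose $p=(u,v)\in E$ with $k=u(x)$ as small as possible. Either $v(x)\leq l_{p,k}\leq h(u(x))$, or some $(u',v')\in E$ satisfies $v'(x)\leq h_{p,k}(u'(x))\leq h(u'(x))$, where the last inequality holds because $k\leq u'(x)$. Hence $A\in\B(E)$.
\end{proof}

\begin{theorem}
\label{rankK}
The ideal $\fin'_\omega$ is $\bS^0_\omega$ and $\rk(\fin'_\omega)=\omega$.
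\end{theorem}

\begin{proof}
Let $(c_0,\ldots,c_{n+1}):\omega\to\omega^{n+2}$ be an isomorphism between $\I_n$ and $\fin^{n+2}$. By Lemma \ref{fast}, $\I_n=\B(E_n)$ for
$$E_n=\{(0,c_0),(c_0,c_1),\ldots,(c_n,c_{n+1})\},$$
where $0$ is the zero function. The members of $\B(E\cup E')$ are exactly the unions of a member of $\B(E)$ and a member of $\B(E')$ (take the maximum of the two functions $h$). Therefore
$$\fin'_\omega=\bigcup_{n\in\omega}\B(E_0\cup\ldots\cup E_n),$$
and this set is $\bS^0_\omega$ by Lemma \ref{borel}. It misses its dual filter, so its rank is at most $\omega$. Finally, $\fin^n\sqsubseteq\fin'_\omega$ gives $\rk(\fin'_\omega)\geq n$ for every $n$.
\end{proof}

Corollary \ref{nocopy} and Theorem \ref{rankK} together prove Theorem \ref{main}.

\begin{thebibliography}{9}

\bibitem{Kat}
P. Barbarski, R. Filip\'ow, N. Mro\.zek and P. Szuca, \emph{When does the Kat\v{e}tov order imply that one ideal extends the other?}, Colloq. Math. \textbf{130} (2013), 91--102.

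\bibitem{Debs}
G. Debs and J. Saint Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. \textbf{204} (2009), 189--213.

\bibitem{Katetov}
M. Kat\v{e}tov, \emph{On descriptive classification of functions}, in: General Topology and its Relations to Modern Analysis and Algebra (Proc. Third Prague Topological Symposium, 1971), Academia, Prague, 1972, 235--242.

\bibitem{Kwela}
A. Kwela, \emph{Inductive limits of ideals}, arXiv:2103.17169 (2021).

\bibitem{Kwela2}
A. Kwela, \emph{On a conjecture of Debs and Saint Raymond}, Fund. Math. \textbf{260} (2023), 67--76.

\bibitem{Reclaw}
M. Laczkovich and I. Rec{\l}aw, \emph{Ideal limits of sequences of continuous functions}, Fund. Math. \textbf{203} (2009), 39--46.

\bibitem{Pelayo}
J. de J. Pelayo G\'omez, \emph{Tree-derived ideals: Fubini iterations, limit amalgamations, and Kat\v{e}tov obstructions}, arXiv:2607.16572 (2026).

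\end{thebibliography}

\end{document}
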